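\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\ccone}{\overline{\operatorname{cone}}}

\title[A short proof of tame inverse mapping theorems]
{A short proof of the tame nonsmooth inverse mapping theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the global and local inverse mapping theorems of
Fukui, Kurdyka and Paunescu for continuous tame mappings. All of them follow
from one mean value inclusion. Its proof uses a separating hyperplane, Baire's
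theorem and the definition of o-minimality, and nothing from o-minimal
dimension theory. We also show that a supplementary statement about closed
cones of Jacobi matrices is false, and prove a corrected form of it.
\end{abstract}

\maketitle

\section{Introduction.}
A $C^1$ mapping is invertible near any point where its Jacobi matrix is
invertible. Clarke \cite{Clarke} found the counterpart for Lipschitz mappings:
it suffices that all convex combinations of limits of nearby Jacobi matrices
be invertible. Fukui, Kurdyka and Paunescu \cite{FKP} showed that the Lipschitz
condition can be traded for tameness. Here a mapping is {\bf tame} if it is
subanalytic or definable in an o-minimal structure (see \S\ref{S:Key}).
Their main result says that a continuous tame mapping on a convex open set
expands distances by a factor $\delta$ when the convex hull of its Jacobi
matrices stays at distance $\delta$ from the singular matrices. They add two
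global criteria in which this distance may vanish, and two local criteria.

We reprove these five theorems under their original hypotheses. The difficulty
is that a segment may run inside the set where the mapping is not
differentiable. Our observation is that it is enough to move the
\emph{rational points} of the segment off this set. Baire's theorem does this
by a small translation. O-minimality on the real line then takes care of all
but finitely many of the other points.

Section \ref{S:Prelim} fixes the notation. Section \ref{S:Results} contains the
statements, and a counterexample to \cite[Theorem 3.9]{FKP}. The key lemma is
proved in Section \ref{S:Key}. The global theorems are deduced from it in
Section \ref{S:Global} and the local ones in Section \ref{S:Local}.
In Section \ref{S:Open} we remark that the main theorem does not even need the
invariance of domain. Results of \cite{FKP} are numbered as in the arXiv
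version; we have not compared it with the journal version.

The closest earlier proofs of the main theorem are those of
\cite[\S5]{FKP} and of Truong and Pham \cite[\S4]{TP}. Both use a separating
hyperplane, as we do. They then choose a segment which meets the nonsmooth set
in finitely many points, which rests on the Koopman--Brown good directions
theorem, integrate along it, and pass to the limit. The good directions
theorem, the integration and the limit are not needed here. The saving is
larger for Theorem \ref{T:Ext}. Its proof in \cite{FKP} uses a reduction to
two variables, a cell decomposition adapted to second derivatives, and an
induction on dimension with supporting hyperplanes. We replace these by two
applications of the same key lemma.

What we offer is the proof of this lemma and the way it is used. Its statement
is the tame analogue of the Lipschitz mean value theorem
\cite[Proposition 2.6.5]{ClarkeBook}. A version for generic endpoints is
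\cite[Theorem 4.1]{TP}, and it could also be obtained by integrating
\cite[Lemma 4.3]{FKP}. Translating a segment is Clarke's device \cite{Clarke},
with Fubini's theorem in the place of Baire's. Adding a small linear mapping,
as we do for Theorem \ref{T:Gen}, is an old device in univalence theory; see
\cite{GN} and \cite{KO}.

\section{Preliminaries}\label{S:Prelim}

\subsection{Convexity}
We write $\co$, $\cco$ and $\ccone$ for the convex hull, the closed convex hull
and the closed convex conic hull. A subset $S$ of a convex set $C$ is
{\bf extremal} if $p,q\in C$, $0<t<1$ and $tp+(1-t)q\in S$ imply $p,q\in S$.
It is {\bf semi-extremal} if $C\setminus S$ is convex.

In the proof of Theorem \ref{T:Gen}, and only there, we use the
{\bf relative interior} $\ri C$ of a nonempty convex set $C$ in a
finite-dimensional space. It is nonempty. A linear mapping $L$ sends it onto
$\ri L(C)$. An open segment joining a point of $\ri C$ to a point of
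$\overline C$ lies in $\ri C$. See \cite[Theorems 6.2, 6.6, 6.1]{Rock}.

\subsection{Distance to singular matrices}
Fix norms on $\RR^m$ and $\RR^n$, and give the matrices $A:\RR^m\to\RR^n$ the
operator norm. Let $\Sigma$ be the set of {\bf singular} matrices, those with
nonzero kernel. Then
\begin{equation}\label{E:dist}
|Av|\ge\dist(A,\Sigma)\,|v|\qquad\text{for all } v\in\RR^m.
\end{equation}
Indeed, let $|v|=1$ and take a linear form $\lambda$ of norm $1$ with
$\lambda(v)=1$. The mapping $u\mapsto Au-\lambda(u)Av$ kills $v$ and is at
distance $|Av|$ from $A$.

\subsection{Notations}
Let $U\subset\RR^m$ be open and $f:U\to\RR^n$ continuous. As in \cite{FKP},
$B(f)$ is the set of points where $f$ is not differentiable, and $\co(f)$,
$\cco(f)$, $\ccone(f)$ are the three hulls of
$\{df(x):x\in U\setminus B(f)\}$. We denote by $G(f)$ the largest open set on
which $f$ is $C^1$. For a set $C$ of matrices and $v\in\RR^m$ we put
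$Cv=\{Av:A\in C\}$.

\section{Results and Examples}\label{S:Results}
Up to Theorem \ref{T:Cl}, $U$ is a convex open subset of $\RR^m$ and
$f:U\to\RR^n$ is continuous and tame. We begin with the main theorem, the tame
counterpart of Clarke's.

\begin{thm}[{\cite[Theorem 3.2]{FKP}}]\label{T:Main}
Suppose that $m\le n$ and $\dist(\co(f),\Sigma)\ge\delta>0$. Then
$$|f(x')-f(x)|\ge\delta|x'-x|\qquad\text{for all }x,x'\in U.$$
Thus $f$ is a homeomorphism onto its image, and its inverse is
$\delta^{-1}$-Lipschitz. When $m=n$, the image is open.
\end{thm}

In the second criterion the convex hull may come arbitrarily close to $\Sigma$.

\begin{thm}[{\cite[Theorem 3.3]{FKP}}]\label{T:Gen}
Let $m=n$, and let $f$ be $C^1$ outside a closed nowhere dense set $B\subset U$.
The following two conditions together imply that $f$ is injective:
\begin{itemize}
\item[$(C_r)$] no matrix in $\co\{df(x):x\in U\setminus B\}$ is singular;
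\item[(I)] the restriction of $f$ to $B$ is injective.
\end{itemize}
\end{thm}

In the third it may meet $\Sigma$.

\begin{thm}[{\cite[Theorem 3.4]{FKP}}]\label{T:Ext}
Let $f$ be locally Lipschitz. The following two conditions together imply that
$f$ is injective:
\begin{itemize}
\item[$(C_e)$] for each $v\ne0$, the set $\{A\in\cco(f):Av=0\}$ is extremal
in $\cco(f)$;
\item[(S)] there is no nondegenerate segment in $U$ on which $f$ is constant.
\end{itemize}
\end{thm}

Theorem 3.9 of \cite{FKP} asserts that the Lipschitz assumption can be dropped
if $(C_e)$ is replaced by
\begin{itemize}
\item[$(C_e^c)$] for each $v\ne0$, the set $\{A\in\ccone(f):Av=0\}$ is
semi-extremal in $\ccone(f)$.
\end{itemize}
This assertion is false. To see it, we add a variable to the mapping
$(xy^{2/3},y^{1/3})$, which is one of the examples in \cite{FKP}.

\begin{exam}\label{Ex}
On $U=(-1,1)^3$ consider the continuous semialgebraic mapping
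$$f(x,y,z)=(xy^{2/3},\ y^{1/3},\ x^2+z).$$
It is not injective, since $f(x,0,-x^2)=0$. It satisfies (S), since $y$ and
$x^2+z$ cannot both be constant on a nondegenerate segment. We have
$B(f)=\{y=0\}$, and outside this plane
$$
df=\begin{pmatrix}
y^{2/3}&\frac23xy^{-1/3}&0\\ 0&\frac13y^{-2/3}&0\\ 2x&0&1
\end{pmatrix}.
$$
As $|x|,|y|<1$, these matrices lie in the closed convex cone
$$
K=\left\{\begin{pmatrix}a&p&0\\0&c&0\\b&0&d\end{pmatrix}:\
a,c,d\ge0,\ \ |p|\le2c,\ \ b^2\le12ac\right\}.
$$
For $A\in K$ we have $Av=(av_1+pv_2,\ cv_2,\ bv_1+dv_3)$. Moreover $cv_2=0$
implies $pv_2=0$, and $av_1=0$ implies $bv_1=0$. Hence
$$Av=0\iff a|v_1|+c|v_2|+d|v_3|=0.$$
The expression on the right is a linear form in $A$ which is nonnegative on $K$.
So its zero set is both extremal and semi-extremal in every convex subset of
$K$. Thus $f$ satisfies $(C_e^c)$, as well as $(C_e)$.
\end{exam}

The faulty step is \cite[Lemma 2.6]{FKP}, according to which linear images of
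closed convex cones are closed. In the example
$Ke_1=\{(a,0,b):a>0\}\cup\{0\}$. Extremality has to be required after taking
the closure, and this is the condition which the argument of \cite{FKP}
really uses.

\begin{thm}\label{T:Cl}
Suppose that $f$ satisfies {\rm(S)} and
\begin{itemize}
\item[$(\overline C_e)$] for each $v\ne0$, if $p,q\in\overline{\co(f)v}$,
$0<t<1$ and $tp+(1-t)q=0$, then $p=q=0$.
\end{itemize}
Then $f$ is injective.
\end{thm}

When all the cones $\ccone(f)v$ are closed, they contain the sets
$\overline{\co(f)v}$, so $(C_e^c)$ implies $(\overline C_e)$. Hence
\cite[Theorem 3.9]{FKP} is true under this additional assumption.

We turn to the local criteria. Let $f:(\RR^n,0)\to(\RR^n,0)$ be a germ which
is continuous and tame in the chosen coordinates. For $j=1,\dots,n$ put
$$
\phi_j(x)=(f_1(x),\dots,f_j(x),x_{j+1},\dots,x_n),\qquad
\Delta_j=\det\frac{\partial(f_1,\dots,f_j)}{\partial(x_1,\dots,x_j)}.
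$$

\begin{thm}[{\cite[Theorem 3.11]{FKP}}]\label{T:R}
Suppose there are constants $k,L>0$ such that, outside $B(f)$, we have
$\Delta_j\ge k$ for $j\le n$ and $\Delta_j\le L$ for $j<n$. Then $f$ is a germ
of homeomorphism.
\end{thm}

\begin{thm}[{\cite[Theorem 3.13]{FKP}}]\label{T:F}
Suppose that each $\phi_j$ has finite fibres and each $\Delta_j$ is nonnegative
outside $B(f)$. Then $f$ is a germ of homeomorphism.
\end{thm}

\section{O-minimal key lemma}\label{S:Key}

\begin{defn}
An {\bf o-minimal structure} consists of a Boolean algebra of subsets of each
$\RR^n$, called {\bf definable} sets. These include the semialgebraic sets and
are stable under products and coordinate projections. The definable subsets of
$\RR$ are the finite unions of points and intervals. A mapping is definable if
its graph is.
\end{defn}

Sets described by first-order formulas in definable data are definable.
Compact subanalytic sets are definable in the structure of globally subanalytic
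sets \cite{DM}. So a continuous tame mapping is definable on each segment and
each closed Euclidean ball in its domain.

Beyond this we use one standard fact: for a continuous tame mapping $f$ on $U$,
the open set $G(f)$ is dense in $U$ \cite[Chapter 7, (3.2)]{Dries}. It provides
the Jacobi matrices about which the theorems speak, and plays no part in the
next proof.

\begin{lem}\label{L:Key}
Let $U\subset\RR^m$ be convex and open, and let $f:U\to\RR^n$ be continuous and
tame. Let $G$ be a dense open subset of $U$ on which $f$ is differentiable, and
let $C$ be a convex set containing $df(z)$ for all $z\in G$. Then
$$f(x+v)-f(x)\in\overline{Cv}\qquad\text{whenever }x,\,x+v\in U.$$
\end{lem}

\begin{proof}
If not, there are a linear form $\ell$ and a number $c$ such that
$$\ell\bigl(f(x+v)-f(x)\bigr)<c<\ell(Av)\qquad\text{for all }A\in C.$$
The conditions $x,x+v\in U$ and the first inequality persist when $x$ is
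replaced by any point $y$ of a small open ball $W$ around it. For each
$t\in[0,1]$, the set $\{y\in W:y+tv\in G\}$ is open and dense in $W$. By Baire's
theorem there is $y\in W$ such that $y+tv\in G$ for all rational $t\in[0,1]$.

Put $h(t)=\ell(f(y+tv))-ct$. The first inequality gives $h(1)<h(0)$, and the
second gives $h'(t)>0$ at every rational $t\in(0,1)$. The set of $t\in(0,1)$
where $h$ does not have a positive derivative is definable and contains no
interval, so it is finite. The continuous function $h$ is therefore increasing,
a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T:Main}, \ref{T:Gen}, \ref{T:Ext},
\ref{T:Cl}.}\label{S:Global}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Put $v=x'-x$. By \eqref{E:dist}, every vector of $\co(f)v$, and hence of its
closure, has norm at least $\delta|v|$. By Lemma \ref{L:Key} with $G=G(f)$, the
vector $f(x')-f(x)$ belongs to this closure. This proves the inequality.
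For $m=n$ the image is open by the invariance of domain (an injective
continuous mapping from an open subset of $\RR^n$ to $\RR^n$ is open), or by
the direct argument of Section \ref{S:Open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gen}]
Put $G=U\setminus B$ and $C=\co\{df(z):z\in G\}$, and fix $A\in\ri C$.
Suppose that $f(x)=f(x')$ with $x\ne x'$. By (I) we may assume $x\in G$.
The equation
$$f(x')-f(y)=-\varepsilon A(x'-y)$$
holds for $(y,\varepsilon)=(x,0)$, and $df(x)$ is invertible. By the classical
implicit function theorem it has a solution with $\varepsilon>0$ and $y\in U$,
$y\ne x'$. Put $v=x'-y$. Then $-\varepsilon Av\in\overline{Cv}$ by
Lemma \ref{L:Key}, while $Av\in\ri(Cv)$. Hence
$$
0=\frac{\varepsilon}{1+\varepsilon}\,Av
+\frac1{1+\varepsilon}\,(-\varepsilon Av)\in Cv,
$$
contrary to $(C_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Cl}]
Suppose that $f(x+v)=f(x)$ with $v\ne0$, and let $0<t<1$. By Lemma \ref{L:Key},
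the two vectors
$$p=\frac{f(x+tv)-f(x)}{t},\qquad q=\frac{f(x+v)-f(x+tv)}{1-t}$$
lie in $\overline{\co(f)v}$. Since $tp+(1-t)q=0$, we get $p=0$. So $f$ is
constant on $[x,x+v]$, contrary to (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ext}]
Given $x,x'\in U$, let $g$ be the restriction of $f$ to a small Euclidean
$\varepsilon$-neighbourhood of $[x,x']$. Its Jacobi matrices are bounded, so
$\cco(g)$ is a compact subset of $\cco(f)$. Any $p,q\in\overline{\co(g)v}$ can
therefore be written $p=Av$, $q=A'v$ with $A,A'\in\cco(f)$. If $0<t<1$ and
$tp+(1-t)q=0$, then $(C_e)$ gives $p=q=0$. Thus $g$ is injective by
Theorem \ref{T:Cl}.
\end{proof}

\section{Proof of Theorems \ref{T:R}, \ref{T:F}.}\label{S:Local}
We keep the induction of \cite[\S6]{FKP}, which changes one coordinate at a
time, and treat both theorems together. Put $\phi_0=\mathrm{id}$ and
$\Delta_0=1$. Assume that $\phi_{j-1}$ is a germ of homeomorphism, and consider
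$\psi=\phi_j\circ\phi_{j-1}^{-1}$ on a small ball around $0$. This mapping is
continuous and definable, and it changes only the $j$-th coordinate.

Near $0$, the open set $G=\{x\in G(f):\Delta_{j-1}(x)\ne0\}$ is dense. Otherwise
$\det d\phi_{j-1}=\Delta_{j-1}$ would vanish on a nonempty open subset of
$G(f)$. The constant rank theorem, at a point of that subset where the rank is
largest, would then contradict the injectivity of $\phi_{j-1}$.

On the dense open set $\phi_{j-1}(G)$, the mapping $\psi$ is $C^1$ and
$$
\frac{\partial\psi_j}{\partial u_j}=\det d\psi
=\frac{\Delta_j}{\Delta_{j-1}}\circ\phi_{j-1}^{-1}\ge\kappa,
$$
where $\kappa=k/\max(L,1)$ for Theorem \ref{T:R} and $\kappa=0$ for
Theorem \ref{T:F}. Lemma \ref{L:Key} gives
$$\psi_j(u+se_j)-\psi_j(u)\ge\kappa s\qquad(s>0).$$
In both cases $\psi_j$ is strictly increasing in $u_j$: in the first because
$\kappa>0$, in the second because $\psi$ has finite fibres. So $\psi$ is
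injective. By the invariance of domain, $\psi$ and
$\phi_j=\psi\circ\phi_{j-1}$ are germs of homeomorphisms. Since $\phi_n=f$,
both theorems follow. \qed

\section{Remark on the invariance of domain.}\label{S:Open}
In \cite{FKP} and \cite{TP}, the openness of $f(U)$ in Theorem \ref{T:Main}
comes from the invariance of domain. Lemma \ref{L:Key} allows us to use only
the classical inverse mapping theorem.

Let $m=n$, let $D\subset U$ be a closed ball of centre $a$ and radius $r$, and
let $|y-f(a)|<\delta r/2$. Let $f_\varepsilon$ be the usual mollification of
$f$, defined near $D$ for small $\varepsilon$. An increment
$f_\varepsilon(x+v)-f_\varepsilon(x)$ is an average of increments of $f$ with
the same $v$. It therefore lies in the closed convex set $\overline{\co(f)v}$,
and has norm at least $\delta|v|$. Hence $df_\varepsilon$ is invertible, and
$f_\varepsilon$ is open.

For small $\varepsilon$, the function $|f_\varepsilon-y|$ is less than
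$\delta r/2$ at $a$, and so greater than $\delta r/2$ on $\partial D$. Its
minimum on $D$ is attained in the interior, and is zero because
$f_\varepsilon$ is open. Thus $y\in f_\varepsilon(D)$. As $f_\varepsilon\to f$
uniformly on the compact set $D$, we conclude that $y\in f(D)$.

\end{document}
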